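\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\P}{{\bf P}}
\renewcommand{\k}{\mathbf k}
\newcommand{\A}{{\bf A}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\WOrb}{WOrb}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title{Orbits of plane curves and of points in arbitrary representations}
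\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for the equivariant fundamental class of the orbit closure of every plane curve.
We also prove a character formula that yields the class of every orbit closure in every representation of a connected reductive group, and we determine the orbit closures that occur as components of a limit of orbits.
\end{abstract}

\maketitle

\section{Introduction}

Let a connected reductive group $G$ act linearly on a vector space $V$, and write $\Orb(v)$ for the closure of the orbit of $v$.
The equivariant class of $\Orb(v)$ is a universal formula for the number of times $v$ occurs, up to isomorphism, in a family.
Deopurkar and Patel found this class for all linear series on $\P^1$ \cite{DP}.
Our main result (Theorem~\ref{thm:main}) finds it for all curves in $\P^2$, of any degree and with any singularities, reduced or not.
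Our second result (Theorem~\ref{thm:general}) treats all $G$, $V$, and $v$.

The class of a plane curve is an integral, with respect to the Euler characteristic, of a function of its Newton polygons, with one correction for branches in high contact.
For a reduced curve that contains no line, it is a global term minus a local term for each flex and each singular point.
Table~\ref{tab:local} lists some local terms.

\begin{table}[ht]
\begin{tabular}{ll}
\toprule
Point & Local term\\
\midrule
Flex with contact of order $n$ & $\br{n,1}$\\
Node with no inflected branch & $\br{2,2}+2\br{\operatorname{conv}\{(1,1),(2,0),(3,0)\}}$\\
Ordinary cusp & $\br{3,2}$\\
$A_n$, $n\ge 3$, meeting its tangent to order $4$ & $\br{4,2}+\frac{n-3}{4}\left(\br{4,2}-2\br{2,1}\right)$\\
$E_6$ & $\br{4,3}$\\
$E_8$ & $\br{5,3}$\\
\bottomrule
\end{tabular}
\medskip
\caption{Let $C$ be reduced of degree $d$ and contain no line, and let $B$ be the set of its flexes and singular points. The weighted orbit class of $C$ is $\br{d,d}-\chi(C-B)\br{2,1}$ minus the sum of the local terms. The brackets are defined in \eqref{eq:bracket} and \eqref{eq:corner}.}
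\label{tab:local}
\end{table}

Aluffi and Faber computed the degree of the orbit closure for smooth plane curves in \cite{AF1} and for all plane curves in \cite{AF2}.
The second computation rests on their classification of limits of curves \cite{AF3}.
Lee, Patel, and Tseng posed the equivariant problem and solved it for cubics, for smooth quartics, and for many singular quartics \cite{LPT}.
Equivariant classes are also known for hyperplane arrangements and matrices \cite{LPST,BF} and for general cubic surfaces \cite{DPT}.
Deopurkar treated the representations of $\GL(2)$ by means of Newton polygons \cite{D}.
For general groups, there are degree formulas due to Kazarnovskii and Brion for spherical orbits \cite{Kaz,Br}, and to Timashev for orbits of complexity one \cite{Ti}.

\subsection{Main theorem}
Let $C\subset\P^2$ be defined by a non-zero form $F(x,y,z)$ of degree $d\geq 1$, and let $\Gamma\subset\PGL(3)$ be its stabiliser.
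As in \cite{DP}, put $\WOrb(F)=|\Gamma|\cdot\Orb(F)$ if $\Gamma$ is finite, and $\WOrb(F)=0$ otherwise.
The class of this cycle lies in
\[A^*_{\GL(3)}(\Sym^d\k^3)=\Z[t_1,t_2,t_3]^{S_3}.\]
Set $e_\lambda=\prod_{\mu\ne\lambda}(t_\mu-t_\lambda)$ and $c_{\rm top}=\prod_{i+j+k=d}(it_1+jt_2+kt_3)$.

Represent the monomial $x^iy^jz^k$ by the point $(j,k)$ of the triangle $\Delta=\{j,k\ge0,\ j+k\le d\}$, and write $i=d-j-k$.
For a polygon $P\subset\Delta$, define
\begin{equation}\label{eq:bracket}
\br P=c_{\rm top}\sum_{\lambda,\mu,\nu=1}^3\frac1{e_\lambda e_\mu e_\nu}\int_P\frac{2\,dj\,dk}{(it_\lambda+jt_\mu+kt_\nu)^3}.
\end{equation}
The integral over a triangle is twice its area divided by the product of the values of $it_\lambda+jt_\mu+kt_\nu$ at its vertices.
So $\br P$ is an explicit rational function.
It does not change if we permute $i,j,k$.
For the triangle with vertices $(0,0)$, $(a,0)$, $(0,b)$, it equals
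\begin{equation}\label{eq:corner}
\br{a,b}=c_{\rm top}\sum_{\lambda=1}^3\frac{a^3b^3}{d\,t_\lambda\, e_\lambda\prod_{\mu=1}^3((d-a)t_\lambda+at_\mu)((d-b)t_\lambda+bt_\mu)}.
\end{equation}
We abbreviate $\Psi(n)=\br{2n,n}$.

Let $\mathcal T$ be the variety of unordered triples of non-collinear points in $\P^2$.
For $\theta\in\mathcal T$, let $P(\theta)\subset\Delta$ be the Newton polygon of $F$ in coordinates whose coordinate points are $\theta$.
For a constructible function $u$, write $\int u\,d\chi=\sum_a\chi(u^{-1}(a))\,a$, where $\chi$ is the Euler characteristic.

Given $p\in C$, choose affine coordinates $(y,z)$ centred at $p$ such that $y=0$ is not in the tangent cone.
Let $z=\varphi_i(y)$ be the distinct Puiseux roots of $C$ at $p$, with conjugate roots listed separately, and let $m_i$ be their multiplicities.
For $c>1$, group the roots according to their terms of exponent less than $c$.
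Call such a group $K$ a \emph{cluster of level $c$} if these common terms include a non-zero term of exponent greater than $1$.
Set
\begin{equation}\label{eq:tau}
\tau_p=\frac12\int_1^\infty\ \sum_{K\text{ of level }c}\Big(\Psi\Big(\sum_{i\in K}m_i\Big)-\sum_{i\in K}\Psi(m_i)\Big)\,dc.
\end{equation}
This is a finite sum over edges of the contact tree of Kuo and Lu \cite{KL}.
It vanishes unless two roots agree up to and including their first non-linear term.

\begin{theorem}\label{thm:main}
For every non-zero ternary form $F$, we have
\[[\WOrb(F)]=\int_{\mathcal T}\br{P(\theta)}\,d\chi(\theta)-\sum_{p\in C}\tau_p.\]
The same formula, with $\br P$ replaced throughout by $5040\int_P(ijk)^2\,dj\,dk$, gives the degree of $\WOrb(F)$.
\end{theorem}

Proposition~\ref{prop:euler} writes the integral as a finite sum over the components, flexes, and singular points of $C$.

\begin{remark}
The formula of \cite{DP} is an Euler integral over $\P^1$: its coefficient $2-|B|$ is the Euler characteristic of the unramified locus.
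Theorem~\ref{thm:main} shows that this structure persists on $\P^2$, up to the terms $\tau_p$.
The proof does not use \cite{AF1,AF2,AF3}, so it also gives a short new solution of the degree problem.
\end{remark}

\subsection{Arbitrary groups}
Let $G$ be connected and reductive.
Fix a maximal torus and a Borel subgroup $T\subset\mathsf B$, with Weyl group $W$ and character lattice $\Lambda$.
The positive roots are the roots of $\mathsf B$, and $\xi'\le\xi$ means that $\xi-\xi'$ is a sum of positive roots.
For $\mu\in\Lambda$, let $L_\mu$ be the line bundle on $\mathsf B\backslash G$ whose sections satisfy $s(bg)=\mu(b)s(g)$.

Let $v\in V$ be non-zero.
For a weight $\xi$ of $V$, the components of $gv$ of weight $\le\xi$ generate an ideal sheaf $I_\xi$ on $\mathsf B\backslash G$.
These ideals take the place of the ramification profile.
Discard those that are zero.
Choose a log resolution $Y\to\mathsf B\backslash G$ of the others, with simple normal crossings divisor $D_1+\dots+D_n$, and write $I_\xi O_Y=O_Y(-a(\xi)\cdot D)$ with $a(\xi)\in\Z_{\geq 0}^n$.
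Define the Newton polyhedron
\[\Pi=\operatorname{conv}\{(a(\xi),\xi)\}+\Big(\R^n_{\ge0}\times\sum_{\alpha>0}\R_{\ge0}\,\alpha\Big)\subset\R^n\times\Lambda_\R.\]
Let $\mathfrak a_{k,\mu}\subset O_Y$ be the sum of the ideals $O_Y(-a\cdot D)$ over all $a\in\Z^n$ with $(a,\mu)\in k\Pi$.

Let $X$ be a smooth projective compactification of $G$, equivariant for left translation, on which $g\mapsto g[v]$ extends to a morphism $\phi\colon X\to\P V$.
This is a complete parametrisation in the sense of \cite{DP}.
We shall not need to construct it.

\begin{theorem}\label{thm:general}
For every $k\ge1$, the character of the dual of $\sum_i(-1)^iH^i(X,\phi^*O(k))$ is
\begin{equation}\label{eq:weyl}
\sum_{w\in W}w\left(\frac{\sum_{\mu\in\Lambda}\chi(Y,L_\mu\otimes\mathfrak a_{k,\mu})\,e^\mu}{\prod_{\alpha>0}(1-e^\alpha)}\right),
\end{equation}
where the series in the numerator is summed to a rational function.
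Let $H\subset G$ be the stabiliser of $[v]$, which may have any dimension.
These characters determine the equivariant $K$-class of $R\phi_*O_X$, whose leading term is $|\pi_0H|\cdot[\Orb([v])]$.
If $H$ is connected and $\Orb([v])$ has rational singularities, then $R\phi_*O_X$ is the structure sheaf of $\Orb([v])$.
\end{theorem}

For finite $H$, Corollary~\ref{cor:integral} gives the fundamental class directly, as an integral over $\Pi$.
Unlike Theorem~\ref{thm:main}, these formulas need the resolution $Y$ as input.

\subsection{Orbit specialisation}
Let $m$ be a morphism from a smooth pointed curve to $\P V$ whose general value has a finite stabiliser.
Weight orbit closures by the order of the stabiliser in $G$, and let $\Sigma$ be the limit of the cycles $\WOrb(m)$ at the marked point.
Regard $m$ as a point over the field $\mathbb K$ of Puiseux series, with valuation ring $\mathbb O$.
A coset $x=G(\mathbb O)g$ in $G(\mathbb K)$ gives a reduction $m_x=\lim gm$, well defined up to $G$.

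\begin{theorem}\label{thm:spec}
Only finitely many cosets $x$ have a reduction with finite stabiliser, and
\[\Sigma=\sum_x\WOrb(m_x)+\Sigma',\]
where $\Sigma'$ is effective.
At a general point of each component of $\Sigma'$, the identity component of the stabiliser is unipotent and non-trivial.
For plane curves of degree at most $5$, we always have $\Sigma'=0$.
For plane sextics, $\Sigma'$ can be non-zero.
\end{theorem}

The effectivity of $\Sigma'$ is \cite[Proposition~2.4]{DP}, following \cite{LPT}.
The role of unipotent stabilisers was found by Kapranov for limits of generic orbits \cite[Theorem~0.3.1]{Kap}.
We add the exact multiplicities and the statements on plane curves.

\subsection{Ideas in the proof}
We allow $C$ to be a divisor on any blow-up of $\P^2$.
The orbit class still makes sense, and its increments are additive over disjoint divisors.
We then approximate $C$ by truncating its Puiseux roots.
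The first approximation is assembled from monomial ideals, and toric geometry gives its class.
Each further step becomes, after a ramified cover and a change of variables, the same local problem as a point with a tangent direction.
The change of variables is modelled on the arcs that Aluffi and Faber use for their limits of type V \cite[\S2]{AF2}.
The last step is governed by the Pl\"ucker formulas, which bring in the Euler characteristic.

For Theorem~\ref{thm:general}, we localise on a toroidal compactification of $G$ that does not depend on $v$.
Along the fixed loci, the base ideal can be replaced by an ideal on a toric bundle over the flag variety, and this ideal becomes monomial over $Y$.
The resulting integral is in the spirit of Aluffi's formula for Segre classes of monomial schemes \cite{Al}.

\subsection{Organisation}
Section~\ref{sec:div} defines the orbit class of a divisor over $\P^2$.
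Sections~\ref{sec:newton}, \ref{sec:puiseux}, and~\ref{sec:comp} carry out the three stages of the approximation and prove Theorem~\ref{thm:main}.
Section~\ref{sec:loc} proves Theorem~\ref{thm:general}, and Section~\ref{sec:spec} proves Theorem~\ref{thm:spec}.

\subsection{Conventions}
The field $\k$ is algebraically closed of characteristic $0$.
Projective spaces parametrise lines.
In the proofs, Chow groups are equivariant for the maximal torus and have rational coefficients; we use the localisation formula of \cite{EG}.
For a polynomial $f$, we write $f[a,b]=(f(b)-f(a))/(b-a)$.

\section{Orbit classes of divisors over the plane}\label{sec:div}

Let $U$ have a basis $X,Y,Z$ of weights $t_1,t_2,t_3$.
Let $M\cong\P^8$ be the space of non-zero linear substitutions $g\colon\br{x,y,z}\to U$ up to scaling, with its action of $\GL(U)$.
We also view $g$ as a linear rational map to $\P^2$ from the plane with coordinates $X,Y,Z$.
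The invertible $g$ form the open orbit $M^\circ$, and those of rank one form a copy of $\P^2\times\P U$.
A \emph{model} $\widetilde M$ is a smooth projective equivariant compactification of $M^\circ$ that dominates $M$ and has simple normal crossings boundary.
We pass to higher models without comment.

An \emph{arc} is a $\mathbb K$-point $g$ of $M^\circ$.
It has a limit in every model.
Define the order of a polynomial in $\mathbb K[Y,Z]$ as the least order of its coefficients; the terms of that order give its \emph{leading form} in $\k[Y,Z]$.
This defines a valuation on $\mathbb K(Y,Z)$.
On setting $X=1$, an arc embeds $\k(\P^2)$ in $\mathbb K(Y,Z)$, and so induces a valuation $\omega_g$ of $\k(\P^2)$.
Its centre on $\P^2$ is the image of the linear map $\lim g\in M$.

A \emph{divisor over $\P^2$} is a $\Q$-divisor on a smooth projective surface with a birational morphism to $\P^2$, taken up to pull-back.
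Such a divisor $D$ has a value $\omega_g(D)$.
A non-zero ideal sheaf defines an effective divisor over $\P^2$.

\begin{proposition}
For every divisor $D$ over $\P^2$, there is a $\Q$-divisor $\widehat D$ supported on the boundary of some model, unique up to pull-back, such that $\ord_g\widehat D=\omega_g(D)$ for all arcs $g$.
\end{proposition}
\begin{proof}
A boundary divisor is determined by its orders along arcs, which gives uniqueness.
Every $D$ is a rational combination of divisors of ideal sheaves.
Suppose that an ideal sheaf is generated by forms $F_i$ of degree $e$.
Its value under $\omega_g$ is $\min_i\ord(gF_i)-e\ord(g)$.
This is the order along $g$ of the invariant ideal sheaf on $M$ generated by the coefficients of the $gF_i$.
Take a model on which that ideal is invertible.
\end{proof}

Fix a polynomial $f$ in one variable, let $h=c_1(O_M(-1))$, and set
\[I(D)=\int_{\widetilde M}f(dh+\widehat D)\in\Q[t_1,t_2,t_3].\]
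The divisor $\widehat C$ comes from the base ideal of $\phi\colon g\mapsto[gF]$.
Hence
\begin{equation}\label{eq:IC}
I(C)=\int_{\widetilde M}f(\zeta),\qquad\text{where }\zeta=c_1(\phi^*O(-1)).
\end{equation}
Until the end of the proof of Theorem~\ref{thm:main}, we use the bracket
\begin{equation}\label{eq:bracketf}
\br P=\sum_{\lambda,\mu,\nu}\frac1{e_\lambda e_\mu e_\nu}\int_Pf''(it_\lambda+jt_\mu+kt_\nu)\,dj\,dk,
\end{equation}
and we define $\Psi$ and $\tau_p$ from it.

Call $D_1$ and $D_2$ \emph{disjoint} if $\widehat D_1$ and $\widehat D_2$ have disjoint supports.
Every point of a model is the limit of an arc.
So two effective divisors are disjoint if no $\omega_g$ is positive on both.
Applying this to prime divisors, we see that any two divisors with disjoint supports on some surface are disjoint.

\begin{lemma}\label{lem:add}
If $D_1,\dots,D_n$ are pairwise disjoint, then for every $D$ we have
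\[I\Big(D+\sum D_i\Big)-I(D)=\sum\big(I(D+D_i)-I(D)\big).\]
In particular, $I(D+D_1)-I(D)$ does not change if we add to $D$ a divisor disjoint from $D_1$.
\end{lemma}
\begin{proof}
Expand $f$ and use $\widehat D_i\cdot\widehat D_j=0$ for $i\ne j$.
\end{proof}

\begin{proposition}\label{prop:toric}
Let $P\subset\Delta$ be a convex lattice polygon, possibly degenerate.
In any system of coordinates, let $D_P$ be the divisor of the ideal generated by the monomials in $P$.
Then $I(D_P)=\br P$.
\end{proposition}
\begin{proof}
The class $dh+\widehat D_P$ is the pull-back of $c_1(O(-1))$ under the map
\[g\mapsto[\,g(x^iy^jz^k)\,]_{(j,k)\in P}\in\P\Big(\bigoplus\Sym^dU\Big).\]
So we may compute $I(D_P)$ on any equivariant compactification on which this map is regular.
The map $g\mapsto([gx],[gy],[gz])$ makes $M^\circ$ an open subset of a torsor over $(\P U)^3$ under a two-dimensional torus.
Compactify the fibres by a smooth projective toric surface whose fan refines the normal fan of $P$.
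Our map is regular on the resulting bundle.

Let $h_0,h_1,h_2$ be the classes of $O(-1)$ on the three factors.
On the section given by a fixed point of the toric surface, our class restricts to $ih_0+jh_1+kh_2$, where $(j,k)$ is the corresponding vertex of $P$.
By localisation and Brion's vertex formula \cite{Ba}, integration along the fibres gives
\[\int_Pf''(ih_0+jh_1+kh_2)\,dj\,dk.\]
Localisation on $(\P U)^3$ now gives \eqref{eq:bracketf}.
\end{proof}

\section{Newton polygons}\label{sec:newton}

Let $B\subset C$ be a finite set that meets every component, and contains the singular points of $C_{\rm red}$ and the flexes of its non-linear components.
For a point $p$, let $m_p$ be the multiplicity of $C$ at $p$.
For a line $\ell$, let $m_\ell\geq 0$ be its multiplicity as a component of $C$.
Set
\[P_p=\Delta\cap\{j+k\ge m_p\},\qquad P_\ell=\Delta\cap\{k\ge m_\ell\}.\]
Given $p\in\ell$, take coordinates with $p=(1:0:0)$ and $\ell=\{z=0\}$, let $P$ be the Newton polygon of $F$, and set
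\[P_{p,\ell}=\Delta\cap\big(P+\R_{\ge0}(1,0)+\R_{\ge0}(-1,1)\big).\]
A change of coordinates that preserves the flag moves monomials only in these two directions.
So the lattice polygon $P_{p,\ell}$ depends only on $(p,\ell)$.
Put
\[\delta_p=\br{P_p}-\br\Delta,\qquad\delta_\ell=\br{P_\ell}-\br\Delta,\qquad\delta_{p,\ell}=\br{P_{p,\ell}}-\br{P_p}-\br{P_\ell}+\br\Delta.\]
Then $\delta_\ell=0$ unless $\ell\subset C$, and $\delta_{p,\ell}=0$ unless $\ell$ lies in the tangent cone at $p$.
This inclusion--exclusion over flags resembles the one of Derksen and Fink for matroid polytopes \cite{DF}.

\begin{proposition}\label{prop:euler}
Let $R$ run over the non-linear components of $C$, with multiplicities $m_R$.
Then
\[\int_{\mathcal T}\br{P(\theta)}\,d\chi=\br\Delta+\sum_{p\in B}\delta_p+\sum_\ell\delta_\ell+\sum_{p\in B}\sum_{\ell\ni p}\delta_{p,\ell}-\sum_R\chi(R-B)\,\Psi(m_R).\]
\end{proposition}
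\begin{proof}
Consider the fan of the six Weyl chambers of $\PGL(3)$.
The alternating sum of the indicator functions of the duals of its cones is the indicator function of the origin.
Add $P(\theta)$ in the sense of Minkowski, which preserves linear relations among indicator functions \cite{Ba}, and intersect with $\Delta$.
Since the bracket is symmetric in $i,j,k$, we get
\[\br{P(\theta)}=\sum\br{P_{p,\ell}}-\sum\br{P_p}-\sum\br{P_\ell}+\br\Delta=\br\Delta+\sum\delta_p+\sum\delta_\ell+\sum\delta_{p,\ell},\]
with sums over the three vertices, three sides, and six flags of $\theta$.

The variety $\mathcal T$ has Euler characteristic $1$.
So does the variety of triangles with a given vertex, with a given side, or with a given flag.
Therefore
\[\int_{\mathcal T}\br{P(\theta)}\,d\chi=\br\Delta+\sum_\ell\delta_\ell+\int_{\P^2}\Big(\delta_p+\sum_{\ell\ni p}\delta_{p,\ell}\Big)\,d\chi(p).\]
Suppose that $p\notin B$.
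The last integrand vanishes if $p\notin C$.
It also vanishes if $p$ lies on a line $\ell\subset C$, since then $P_{p,\ell}=P_\ell$.
If $p\in R$ has tangent line $\ell$, the integrand is $\br{P_{p,\ell}}-\br\Delta=-\Psi(m_R)$.
\end{proof}

Write the Puiseux roots at $p\in B$ as
\[\varphi_i=s_iy+\alpha_iy^{\gamma_i}+\text{higher terms},\qquad\alpha_i\ne0,\quad\gamma_i>1,\]
with $\gamma_i=\infty$ for a linear root.
Let $D_p$, $D_\ell$, $D_{p,\ell}$ be the divisors of $P_p$, $P_\ell$, $P_{p,\ell}$ in adapted coordinates.
Thus $D_p$ is $m_p$ times the divisor of the ideal of $p$, we have $D_\ell=m_\ell\ell$, and $D_{p,\ell}-D_\ell$ is supported over $p$.
Set
\[G_\ell=D_\ell+\sum_{p\in B\cap\ell}(D_{p,\ell}-D_\ell-D_p),\qquad D_{\rm lin}=\sum_{p\in B}D_p+\sum_\ell G_\ell.\]

Let $\omega=\omega_g$ be centred at $p\in B\cap\ell$.
The sides of the Newton polygon record the orders of the roots, so
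\begin{equation}\label{eq:G}
\omega(G_\ell)=\sum_{\varphi_i\text{ tangent to }\ell}m_i\Big(\min\big(\omega(z-s_iy),\gamma_i\omega(y)\big)-\min\big(\omega(y),\omega(z)\big)\Big).
\end{equation}
Summing over $\ell$ gives
\begin{equation}\label{eq:lin}
\omega(D_{\rm lin})=\sum_im_i\min\big(\omega(z-s_iy),\gamma_i\omega(y)\big).
\end{equation}
Away from $B$, we have $D_{\rm lin}=\sum m_\ell\ell$.

\begin{proposition}\label{prop:lin}
We have $I(D_{\rm lin})=\br\Delta+\sum_{p\in B}\delta_p+\sum_\ell\delta_\ell+\sum_{p\in B}\sum_{\ell\ni p}\delta_{p,\ell}$.
\end{proposition}
\begin{proof}
We use Lemma~\ref{lem:add} and Proposition~\ref{prop:toric} repeatedly.
First, $I(\sum D_p)=\br\Delta+\sum\delta_p$.

The value \eqref{eq:G} is non-negative.
It is positive only if $\omega(z-s_iy)>\omega(y)$, which holds for at most one slope.
Linear components of $C$ meet only in $B$.
Hence the $G_\ell$ are effective and pairwise disjoint.
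Moreover, $G_\ell$ is disjoint from $D_p$ if $p\notin\ell$.
It follows that
\[I(D_{\rm lin})-I\Big(\sum D_p\Big)=\sum_\ell\Big(I\Big(G_\ell+\sum_{p\in B\cap\ell}D_p\Big)-I\Big(\sum_{p\in B\cap\ell}D_p\Big)\Big).\]
The first divisor in the summand is $D_\ell+\sum_p(D_{p,\ell}-D_\ell)$, and the differences $D_{p,\ell}-D_\ell$ are pairwise disjoint.
So the summand equals
\[\br{P_\ell}+\sum_p\big(\br{P_{p,\ell}}-\br{P_\ell}\big)-\br\Delta-\sum_p\delta_p=\delta_\ell+\sum_p\delta_{p,\ell}.\qedhere\]
\end{proof}

\section{Truncated Puiseux roots}\label{sec:puiseux}

Fix a point $p$ and affine coordinates $(y,z)$ centred at $p$.
Consider the slice $\mathcal V\cong\A^6$ in $M$ given by
\[x\mapsto X,\qquad y\mapsto y_0X+y_1Y+y_2Z,\qquad z\mapsto z_0X+z_1Y+z_2Z.\]
Its translates under the substitutions $X\mapsto X+aY+bZ$ form an open chart $\A^2\times\mathcal V$ of $M$.
An arc with limit in this chart can be moved into $\mathcal V$ by $\GL_3(\mathbb O)$, and this does not change $\omega_g$.
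Over the chart, a model has the form $\A^2\times\widetilde{\mathcal V}$.

Let $A$ be a divisor supported over $p$.
Then $\widehat A$ lies over $\{p\}\times\P U\subset M$.
Push the class $\widehat A\cdot f[dh+\widehat D,dh+\widehat D+\widehat A]$ forward to this plane and localise at its three fixed points.
The result is
\begin{equation}\label{eq:slice}
I(D+A)-I(D)=\sum_{\rm cyc}\frac1{e_1}\int_{\widetilde{\mathcal V}}\widehat A\cdot f[dt_1+\widehat D,\ dt_1+\widehat D+\widehat A],
\end{equation}
where the sum is over the cyclic permutations of $t_1,t_2,t_3$.
The integral makes sense because $\widehat A$ has proper support in $\widetilde{\mathcal V}$.

If $\omega_g(y)>0$, we can evaluate a Puiseux series in $y$ in a complete extension of $\mathbb K(Y,Z)$, after choosing a root $y^{1/N}$.
We keep the notation $\omega_g$ for the resulting orders.

\begin{lemma}\label{lem:taylor}
Let $\psi=sy+\alpha y^\gamma+\cdots$ be a Puiseux series with $\alpha\ne0$ and $1<\gamma<\infty$.
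Let $g\in\mathcal V(\mathbb O)$ be an arc with $\omega_g(y)>0$, and put $L=y_1Y+y_2Z$.
\begin{enumerate}
\item If $\omega_g(z-\psi)>\gamma\,\omega_g(y)$, then $\ord L>\ord y_0$.
\item If $\ord L>\ord y_0$, then $z-\psi(y)$ has the same order and leading form as
\[\big(z_0-\psi(y_0)\big)+\big(z_1Y+z_2Z-\psi'(y_0)L\big)-\tfrac12\psi''(y_0)L^2,\]
and $\ord\psi''(y_0)=(\gamma-2)\ord y_0$.
Here $y^{1/N}=y_0^{1/N}(1+L/y_0)^{1/N}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the polynomials $(z-sy)^N$ and $\alpha^Ny^{\gamma N}$ have the same leading form.
It is both an $N$-th power and a $\gamma N$-th power of a polynomial of degree at most $1$.
As $\gamma\ne1$, it is constant.
So the leading form of $y=y_0+L$ is constant.

For (2), expand $\psi$ around $y_0$.
The order of $\psi''(y_0)$ is as stated because $\gamma(\gamma-1)\ne0$.
For $n\ge3$, the $n$-th term has order at least $(\gamma-n)\ord y_0+n\ord L$, which exceeds the order of the quadratic term.
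\end{proof}

For every non-linear root $\varphi_i$ at every point of $B$, choose a rational number $b_i$.
We require that conjugate roots have the same $b_i$, and that $b_i$ exceeds all finite $\gamma_j$ and all contact orders $\ord_y(\varphi_j-\varphi_{j'})$ of distinct roots at the same point.
For $p\in B$ and $c\in\Q_{\ge1}\cup\{\infty\}$, define a divisor $D_p(c)$ supported over $p$ by
\[\omega(D_p(c))=\sum_{\gamma_i<\infty}m_i\min\big(\omega(z-\varphi_i),\,c_i\,\omega(y)\big),\qquad c_i=\max(\gamma_i,\min(c,b_i)),\]
for $\omega=\omega_g$ centred at $p$.
To see that it exists, note that only finitely many terms of each $\varphi_i$ matter.
On a cover obtained by adjoining $y^{1/N}$, the right side is the value of a Galois invariant product of ideals supported at the origin.
Its divisor descends to a $\Q$-divisor.

By \eqref{eq:lin}, we have $D_{\rm lin}=\sum m_\ell\ell+\sum_pD_p(1)$.
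Set
\[D_{\rm tr}=\sum m_\ell\ell+\sum_pD_p(\infty).\]

\begin{proposition}\label{prop:trunc}
With $i$ running over the non-linear roots at all points of $B$, we have
\[I(D_{\rm tr})-I(D_{\rm lin})=-\sum_p\tau_p-\frac12\sum_i(b_i-\gamma_i)\Psi(m_i).\]
\end{proposition}
\begin{proof}
Choose an even $N$ such that the $b_i$ and all exponents of all roots lie in $\frac2N\Z$.
We raise $c$ in steps of $2/N$, at one point $p$ at a time.
Let $D$ be the divisor before a step, and let $A=D_p(c+2/N)-D_p(c)$.
Group the roots with $\gamma_i\le c<b_i$ according to the sum $\psi$ of their terms of exponent at most $c$.
Let $n_\psi$ be the total multiplicity of a group.
Then
\[\omega(A)=\sum_\psi n_\psi a_\psi,\qquad a_\psi=\max\Big(0,\ \min\big(\omega(z-\psi)-c\,\omega(y),\ \tfrac2N\omega(y)\big)\Big).\]
We claim that
\begin{equation}\label{eq:step}
I(D+A)-I(D)=-\frac1N\sum_\psi\Psi(n_\psi).
\end{equation}
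As long as $c$ is less than all the $b_i$, the groups are the clusters of any level in $(c,c+2/N]$.
After that, all groups and all clusters are singletons.
So the proposition follows by summing \eqref{eq:step} over all steps.

To prove the claim, let $\mathcal V'\to\mathcal V$ be the cover $y_0=\sigma^N$.
Fix $\psi$, let $\gamma\le c$ be its first non-linear exponent, and set $\epsilon=1+(c-\gamma)/2$.
Let $\mathcal V_\psi=\A^6$ have coordinates $\sigma,y_1',y_2',z_0',z_1',z_2'$.
Define an equivariant birational morphism $\mathcal V_\psi\to\mathcal V'$ by
\[z_0=\psi(y_0)+y_0^cz_0',\qquad y_r=y_0^\epsilon y_r',\qquad z_r=\psi'(y_0)y_r+y_0^cz_r'\qquad(r=1,2).\]
Let $E_\psi$ be the exceptional divisor of the ideal
\begin{equation}\label{eq:ideal}
(\sigma^2,\ y_1'^2,\ y_2'^2,\ z_0',\ z_1',\ z_2').
\end{equation}
It has proper support, so we may regard all the $E_\psi$ as divisors on one proper modification of $\mathcal V'$.

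Consider an arc lifted to $\mathcal V'(\mathbb O)$.
If $\ord L>\ord y_0>0$, then Lemma~\ref{lem:taylor}(2) gives
\[\omega(z-\psi)-c\,\omega(y)=\min(\ord z_0',\ \ord z_1',\ \ord z_2',\ 2\ord y_1',\ 2\ord y_2'),\]
and so $a_\psi=\ord E_\psi$.
Otherwise $a_\psi=0$ by Lemma~\ref{lem:taylor}(1).
In that case the arc does not tend to the origin of $\mathcal V_\psi$, because $\epsilon\ge1$, and so $\ord E_\psi=0$ as well.
Hence $\widehat A$ pulls back to $\sum n_\psi E_\psi$.

An arc that tends to a point of $E_\psi$ has $\omega(z-\psi)>c\,\omega(y)$.
This has two consequences.
First, the $E_\psi$ are pairwise disjoint.
Second, each term of $\omega(D)$ is a fixed multiple of $\omega(y)=N\ord\sigma$.
Indeed, if $\ord_y(\varphi_i-\psi)\le c$, then $\omega(z-\varphi_i)=\ord_y(\varphi_i-\psi)\,\omega(y)$, and this case includes the linear roots.
For the remaining roots, $c_i\le c$ and the minimum is $c_i\,\omega(y)$.
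Thus, near $E_\psi$, the divisor $\widehat D$ is a multiple of $\dv\sigma$.
As $\sigma$ is torus invariant, its class is zero.

The integral in \eqref{eq:slice} is therefore
\[\frac1N\sum_\psi J(n_\psi),\qquad\text{where }J(n)=\int nE\cdot f[dt_1,dt_1+nE]\]
and $E$ is the exceptional divisor of the ideal \eqref{eq:ideal} on $\A^6$.

To evaluate $J(n)$, apply \eqref{eq:slice} with $D=0$ and with $A$ the divisor of $(z,y^2)^n$.
On $\mathcal V$, the divisor $\widehat A$ is then $n$ times that of $(y_0^2,y_1^2,y_2^2,z_0,z_1,z_2)$.
This is the ideal \eqref{eq:ideal}, with the same torus weights.
If $2n\le d$, Proposition~\ref{prop:toric} gives $\sum_{\rm cyc}J(n)/e_1=-\Psi(n)$.

It remains to check that $2n_\psi\le d$.
If $\gamma\ge2$, the tangent line meets the non-linear part of $C$ with multiplicity at least $2n_\psi$.
If $\gamma<2$, then $\gamma$ is not an integer, so the group has a conjugate disjoint from it and $2n_\psi\le m_p$.
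\end{proof}

\section{The non-linear components}\label{sec:comp}

We now make a particular choice of the $b_i$.
For each non-linear component $R$, take a large integer $w_R$.
For each root $\varphi_i$ of $R$ at a point $p\in B$, define $b_i$ by
\begin{equation}\label{eq:w}
m_Rb_i+\sum_{j\ne i}m_j\ord_y(\varphi_i-\varphi_j)=w_R,
\end{equation}
where $j$ runs over the other roots of $C$ at $p$.
We write $i\in R$ for the roots of $R$ at all points of $B$, and set
\[S_R=\sum_{i\in R}(b_i-\gamma_i).\]

We have $C=D_{\rm tr}+\sum_Rm_RR'$, where $R'$ agrees with $R$ away from $B$, and
\[\omega(R')=\sum_{i\in R\text{ at }p}\max\big(0,\ \omega(z-\varphi_i)-b_i\,\omega(y)\big)\]
for $\omega$ centred at $p\in B$.
The $R'$ are effective.
They are pairwise disjoint because the $b_i$ exceed all contact orders.

Let $\widetilde R$ be the normalisation of $R$, and let $\eta$ be the class of a line in $\P^2$.
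Let $\beta$ be the divisor on $\widetilde R$ that is supported over $B$ and equals $\dv y$ over each $p\in B$.
Its degree $r$ is the number of roots $i\in R$.

\begin{lemma}\label{lem:plucker}
On $\widetilde R$, we have $\deg(d\eta-w_R\beta)=m_R\big(2\chi(R-B)-S_R\big)$.
\end{lemma}
\begin{proof}
Put $e=\deg R$ and $\chi=\chi(R-B)$.
Let $\kappa$ be the sum of $\ord_y(\varphi_i-\varphi_j)$ over ordered pairs of distinct roots of $R$ at a common point.
Sum \eqref{eq:w} over $i\in R$, and apply B\'ezout's theorem to $R$ and the other components.
This gives
\[de-w_Rr=m_R\Big(e^2-\kappa-\sum_{i\in R}b_i\Big).\]
The contribution of $p$ to $\kappa$ is the intersection number at $p$ of $R$ with a polar in a transverse direction, which is the same as for a general polar \cite{Wa}.
So $R$ has class $e(e-1)-\kappa$.
By the Riemann--Hurwitz formula for a general projection, the class also equals $2e-\chi-r$.

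The linear series of lines has vanishing sequence $(0,n,n\gamma_i)$ at a branch over $B$ with $n$ conjugate roots $\varphi_i$.
Elsewhere on $\widetilde R$, it has vanishing sequence $(0,1,2)$.
Its Wronskian has degree $3e-3\chi(\widetilde R)$, so \cite[Proposition~3.1]{DP} gives
\[r+\sum_{i\in R}\gamma_i=3e-3\chi.\]
Hence $e^2-\kappa=3e-\chi-r=2\chi+\sum\gamma_i$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:comp}
There is a $\lambda_R\in\Q[t_1,t_2,t_3]$, independent of all the integers $w$ chosen above, such that
\[I(D_{\rm tr}+m_RR')-I(D_{\rm tr})=\lambda_R\big(2\chi(R-B)-S_R\big).\]
\end{proposition}
\begin{proof}
Write $m=m_R$ and $\zeta_0=dh+\widehat D_{\rm tr}$.
Near the support of $\widehat{R'}$, we have $\widehat D_{\rm tr}+m\widehat{R'}=\widehat C$.
So the left side is
\begin{equation}\label{eq:comp}
\int m\widehat{R'}\cdot f[\zeta_0,\zeta].
\end{equation}

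Let $g$ be an arc that tends to a point of $\widehat{R'}$.
The centre of $\omega_g$ is a linear space contained in $R$, and hence a point $p$.
So $\lim g=(p,u)\in R\times\P U$ has rank one.
After a translation, we may assume that $g$ lies in the slice $\mathcal V$ at $p$ and that $u=X$.

Suppose that $p\in B$.
Then $\omega_g(z-\varphi_i)>b_i\,\omega_g(y)$ for some $i\in R$.
By Lemma~\ref{lem:taylor}, the leading form of $y$ is constant.
By the same lemma, the leading form of $z-\varphi_i$ has degree at most $2$, and its quadratic part is a square, possibly zero.
For $j\ne i$, the factor $z-\varphi_j$ has the same order and leading form as $\varphi_i-\varphi_j$.
That leading form is constant, and \eqref{eq:w} gives
\begin{equation}\label{eq:trivial}
\omega_g(D_{\rm tr})=w_R\ord y_0.
\end{equation}
If $p\notin B$, there is a single root $\varphi$, a power series with $\varphi''(0)\ne0$.
Its Taylor expansion gives the same description of the leading form of $z-\varphi$, and $\omega_g(D_{\rm tr})=0$.

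In both cases, $\lim[gF]=[u^{d-2m}Q^m]$ for a non-zero quadratic form $Q$ that is a square modulo $u$.
The pairs $([u],[u^{d-2m}Q^m])$ of this kind form an irreducible variety
\[\Theta\subset\P U\times\P\Sym^dU\]
of dimension $6$.
Thus every component $E$ of $\widehat{R'}$ maps to $R\times\Theta$.
On $E$, the class $\zeta$ is pulled back from $\Theta$, and $h=h_U-\eta$, where $h_U=c_1(O_{\P U}(-1))$.

We next restrict $\widehat D_{\rm tr}$ to $E$.
The function $y_0$ is the $y$-coordinate of the point $g(1:0:0)$.
By \eqref{eq:trivial}, we have $\widehat D_{\rm tr}=w_R\dv y_0$ near each point of $E$ over $p\in B$ at which $u(1,0,0)\ne0$.
On the other two charts of $\P U$, the same holds with the $y$-coordinates of $g(0:1:0)$ and $g(0:0:1)$.
These three functions are torus invariant.
Since $y$ has constant leading form, their ratios are units with value $1$ at the points of $E$ over $p$ in the overlaps.

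Suppose that $E$ lies over a single point of $R$.
Then the above shows that $\widehat D_{\rm tr}|_E=0$, so $\zeta_0=dh_U$.
Both $\zeta_0$ and $\zeta$ come from $\Theta$.
As $\dim E=7>\dim\Theta$, the component $E$ contributes nothing to \eqref{eq:comp}.

Suppose that $E$ dominates $R$.
It is smooth, so it maps to $\widetilde R\times\Theta$.
Now $\widehat D_{\rm tr}|_E$ is the pull-back of $w_R\beta$, and so
\[\zeta_0=dh_U-(d\eta-w_R\beta).\]
The sum of these components, with their multiplicities, pushes forward to a multiple of $[\widetilde R\times\Theta]$.
The multiple can be computed over $R-B$, where $R'=R$, so it does not depend on the choices.
Finally, the integral of $f[\zeta_0,\zeta]$ over $\widetilde R\times\Theta$ is $\deg(d\eta-w_R\beta)$ times an integral over $\Theta$ that involves only $h_U$ and $\zeta$.
Apply Lemma~\ref{lem:plucker}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
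Lemma~\ref{lem:add} and Propositions~\ref{prop:trunc} and~\ref{prop:comp} give
\[I(C)=I(D_{\rm lin})-\sum_p\tau_p+\sum_R\Big(2\lambda_R\,\chi(R-B)-\big(\lambda_R+\tfrac12\Psi(m_R)\big)S_R\Big).\]
Since $B$ meets $R$, increasing $w_R$ increases $S_R$.
It changes nothing else in this equation.
Hence $\lambda_R=-\Psi(m_R)/2$.
Propositions~\ref{prop:euler} and~\ref{prop:lin} now give
\begin{equation}\label{eq:final}
I(C)=\int_{\mathcal T}\br{P(\theta)}\,d\chi-\sum_p\tau_p
\end{equation}
for every polynomial $f$, with the bracket \eqref{eq:bracketf}.

For $f=\zeta^8$, the left side is the degree of $\WOrb(F)$, by \eqref{eq:IC}.
The integrand of the bracket is then
\[56\int_{(\P U)^3}(ih_0+jh_1+kh_2)^6=5040\,(ijk)^2.\]

By \cite[Proposition~2.1]{DP}, the class $[\WOrb(F)]$ is the integral over $\widetilde M$ of the top Chern class of the universal quotient bundle of $\P\Sym^dU$.
This also holds when $\Gamma$ is infinite, as both sides vanish.
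That Chern class is $f(\zeta)$ for a polynomial $f$ with $f(\xi)=c_{\rm top}/\xi$ at every weight $\xi$ of $\Sym^dU$.
Specialise $t_1,t_2,t_3$ to general positive real numbers.
By localisation on $\P\Sym^dU$, the left side of \eqref{eq:final} is a linear combination of the values $f(\xi)$.
Both sides are continuous in $f$ for the $C^2$ norm on a compact interval of positive numbers.
So \eqref{eq:final} extends to $f=c_{\rm top}/\zeta$, for which the left side is $[\WOrb(F)]$ and the bracket is \eqref{eq:bracket}.
\end{proof}

\begin{example}
For a smooth curve of degree $d\geq 2$ with only ordinary flexes, the theorem gives
\[\br{d,d}+(4d^2-9d)\br{2,1}-3d(d-2)\br{3,1}.\]
In the formula for the degree, $\br{a,b}$ becomes $a^3b^3\big(28d^2-24d(a+b)+6a^2+9ab+6b^2\big)$.
We recover the polynomial $d^8-1372d^4+7992d^3-15879d^2+10638d$ of \cite{AF1}.

The quartic with an $A_6$ singularity is rational and has three ordinary flexes.
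For $d=4$, symmetry gives $\br{4,4}=2\br{4,2}$.
By Table~\ref{tab:local}, the class of this quartic is
\[\tfrac18\br{4,4}+\tfrac72\br{2,1}-3\br{3,1}.\]
This is one eighth of the class of a general quartic, a relation found by degeneration in \cite{LPT}.
\end{example}

\section{Localisation for an arbitrary group}\label{sec:loc}

We use the notation of Theorem~\ref{thm:general}.
Let $\mathsf U$ and $\mathsf U^-$ be the unipotent radicals of $\mathsf B$ and its opposite.
Choose a smooth projective toroidal $G\times G$-compactification $\overline G$ of $G$.
We recall its structure from \cite[\S6.2]{BK}.
It is given by a smooth fan subdividing the dominant chamber, with toric variety $\overline T\subset\overline G$.
The action map $\mathsf U\times\overline T\times\mathsf U^-\to\overline G$ is an open immersion, and its image meets every orbit.
For a maximal cone $\sigma$ with fixed point $z_\sigma\in\overline T$, the orbit of $z_\sigma$ is $G/\mathsf B^-\times\mathsf B\backslash G$.
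The fixed points of $T$ acting on the left lie in these closed orbits.
So the fixed components are the $W$-translates of the varieties
\[F_\sigma=z_\sigma G\cong\mathsf B\backslash G.\]

Let $J$ be a non-zero fractional ideal on a smooth variety $Z$.
Choose a proper birational $\pi\colon Z'\to Z$ such that $Z'$ has rational singularities and $JO_{Z'}$ is invertible, and set
\[\mathcal R_k(J)=R\pi_*(J^kO_{Z'}).\]
This complex does not depend on $Z'$, and its formation commutes with smooth pull-back.
If $T$ acts on $Z$ and preserves $J$, it has a class in $T$-equivariant $K$-theory.

On $\overline G$, let $J$ be generated by the coordinates of $gv$.
If $X$ dominates $\overline G$, then $JO_X\cong\phi^*O(1)$.
Passing to a higher $X$ does not change cohomology.
So the character that we seek is dual to that of $\chi(\overline G,\mathcal R_k(J))$.

Let $T$ act on pairs $(\tau,g)$ by $(\tau t^{-1},tg)$, and consider the toric bundle
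\[\mathcal N=(\overline T\times\mathsf U\backslash G)/T\longrightarrow\mathsf B\backslash G.\]
Let $\mathcal N_\sigma$ be the open subset given by $\sigma$.
It is a vector bundle, whose zero section we identify with $F_\sigma$.
Its sheaf of functions is $\bigoplus_{\mu\in\sigma^\vee\cap\Lambda}L_\mu$.
For the action of $T$ through $\overline T$, the summand $L_\mu$ has weight $-\mu$.

The positive roots are regular functions on $\overline T$.
Therefore, on $\overline T\times G$, the coordinates of $\tau gv$ generate the fractional ideal $\sum_\xi\xi(\tau)I_\xi$.
It descends to a fractional ideal $J^\flat$ on $\mathcal N$.

\begin{lemma}\label{lem:compare}
The classes of $\mathcal R_k(J)$ and $\mathcal R_k(J^\flat)$ have the same restriction to $K_T(F_\sigma)$.
In that group, we also have $N_{F_\sigma/\overline G}=\operatorname{Lie}\mathsf U+N_{F_\sigma/\mathcal N}$.
\end{lemma}
\begin{proof}
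Set $\mathcal P=\mathsf U\times(\overline T\times G)/T$, with $T$ acting by conjugation on $\mathsf U$ and by translation on $\overline T$.
The projection $q\colon\mathcal P\to\mathcal N$ is smooth and equivariant.
The map
\[p\colon\mathcal P\to\overline G,\qquad(u,\tau,g)\mapsto u\tau g\]
is equivariant.
It is smooth because it restricts to an open immersion on each slice $\mathsf U\times\overline T\times\mathsf U^-g$.
The coordinates of $u\tau gv$ and of $\tau gv$ generate the same fractional ideal.
Hence $p^*\mathcal R_k(J)=q^*\mathcal R_k(J^\flat)$.

We have $p^{-1}(F_\sigma)=\{1\}\times\{z_\sigma\}\times T\backslash G$.
On this subvariety, $p$ and $q$ both induce the projection $T\backslash G\to\mathsf B\backslash G$.
Both assertions hold after pull-back along this projection.
It is an affine space bundle, so it induces an isomorphism on $K_T$.
\end{proof}

Let $Q\subset\R^n_{\ge0}\times\Lambda_\R$ be one of the polyhedra $k\Pi$ or $k\Pi+\sigma^\vee$.
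Let $\mathfrak a_\mu(Q)$ be the sum of the ideals $O_Y(-a\cdot D)$ over the lattice points $(a,\mu)\in Q$, and set
\[\mathcal S(Q)=\sum_\mu\chi(Y,L_\mu\otimes\mathfrak a_\mu(Q))\,e^\mu.\]

\begin{lemma}\label{lem:brion}
These series are rational functions, and $\sum_\sigma\mathcal S(k\Pi+\sigma^\vee)=\mathcal S(k\Pi)$.
\end{lemma}
\begin{proof}
Let $s(Q)=\sum x^ae^\mu$ be the generating function of the lattice points of $Q$.
These points form a finitely generated module over the monoid generated by the basis vectors of $\Z^n$ and by the simple roots or the generators of $\sigma^\vee$, respectively.
Hence $s(Q)\prod(1-x_i)$ is a Laurent polynomial divided by a product of factors $1-e^\mu$ with $\mu\ne0$.

The coefficient of $e^\mu$ in this series is a polynomial in $x$.
On substituting $x_i=[O_Y(-D_i)]$, it becomes the $K$-class of $\mathfrak a_\mu(Q)$, by the Taylor resolution of a monomial ideal.
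So we get $\mathcal S(Q)$ from the rational function $s(Q)\prod(1-x_i)$ by substituting $[O_Y(-D_i)]$ for $x_i$ and $[L_\mu]e^\mu$ for $e^\mu$, and then applying $\chi(Y,-)$.
The denominators remain invertible because $[L_\mu]-1$ is nilpotent.

It now suffices to show that $\sum_\sigma s(k\Pi+\sigma^\vee)=s(k\Pi)$.
The cones $\sigma$ subdivide the dominant chamber.
So the sum of the indicator functions of the $\sigma^\vee$ equals that of the cone of positive roots, modulo cones that contain a line.
Minkowski addition of $k\Pi$ preserves this relation.
The function $s$ extends to a valuation on rational polyhedra that vanishes on those containing a line \cite{Ba}.
The identity follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By the localisation theorem in $K$-theory \cite{Th}, the character $\chi(\overline G,\mathcal R_k(J))$ is a sum over the fixed components.
The term of $F_\sigma$ is
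\[\chi\big(F_\sigma,\ \mathcal R_k(J)|_{F_\sigma}\big/\lambda_{-1}N^\vee_{F_\sigma/\overline G}\big),\]
and the other terms are the $W$-translates of these.
By Lemma~\ref{lem:compare} and the Koszul resolution of the zero section, this term is the character of $\chi(\mathcal N_\sigma,\mathcal R_k(J^\flat))$ divided by $\prod_{\alpha>0}(1-e^{-\alpha})$.

Pull $\mathcal N_\sigma$ back to $Y$.
There, $J^\flat$ is generated by monomials in the local equations of the $D_i$ and the fibre coordinates, with Newton polyhedron $\Pi+\sigma^\vee$.
Its normalised blow-up is \'etale locally toric, and so has rational singularities.
By Demazure vanishing, the $k$-th power of the pulled back ideal has no higher direct images, and its direct image is the integral closure of $(J^\flat)^k$.
The part of that integral closure of weight $-\mu$ is $L_\mu\otimes\mathfrak a_\mu(k\Pi+\sigma^\vee)$.
Thus the dual of the term of $F_\sigma$ is
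\[\mathcal S(k\Pi+\sigma^\vee)\Big/\prod_{\alpha>0}(1-e^\alpha).\]
Lemma~\ref{lem:brion} gives \eqref{eq:weyl}.

The line bundles $O(k)$ with $k\ge1$ generate $K_T(\P V)$ over the representation ring, and the Euler pairing is perfect.
So the characters determine the class of $R\phi_*O_X$.
The preimage in $X$ of the orbit of $[v]$ is $G\times^H\phi^{-1}([v])$.
Hence the fibre $\phi^{-1}([v])$ is a smooth projective compactification of $H$.
It is a disjoint union of $|\pi_0H|$ rational varieties, so its structure sheaf has no higher cohomology.
Therefore $R\phi_*O_X$ has generic rank $|\pi_0H|$ on $\Orb([v])$, which gives the leading term.

For the last assertion, we use \cite[Theorem~7.1]{Ko}.
It says that a surjection from a smooth projective variety onto a projective variety with rational singularities has $R^i\phi_*O=0$ for $i>0$, provided the general fibre is connected and has $H^i(O)=0$ for $i>0$.
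\end{proof}

\begin{corollary}\label{cor:integral}
Suppose that $H$ is finite, and normalise $d\mu$ by the lattice $\Lambda$.
Then the equivariant integral of $\exp c_1(O(1))$ over $|H|\cdot\Orb([v])$ equals
\[\sum_{w\in W}w\left(\frac1{\prod_{\alpha>0}\alpha}\int_YD_1\cdots D_n\int_\Pi\exp\big(-a\cdot D+c_1(L_\mu)-\mu\big)\,da\,d\mu\right).\]
Here the inner integral is computed with the divisor classes as variables.
Its product with $D_1\cdots D_n$ is then expanded as a power series in them.
\end{corollary}
\begin{proof}
Evaluate the character of $\chi(X,\phi^*O(k))$ at $\exp(t/k)$ for $t\in\operatorname{Lie}T$, and divide by $k^{\dim G}$.
By equivariant Riemann--Roch, the limit as $k\to\infty$ is the integral that we seek.
By the proof of Lemma~\ref{lem:brion}, the term of this character with $w=1$ is
\[\frac1{\prod(1-e^{-\alpha})}\int_Y\operatorname{td}(Y)\prod_i(1-e^{-D_i})\sum_{(a,\mu)\in k\Pi}\exp\big(-a\cdot D+c_1(L_\mu)-\mu\big).\]
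Rescale classes of codimension $j$ on $Y$ by $k^{-j}$, and compensate by the factor $k^{\dim Y}$.
The sum over lattice points becomes a Riemann sum for the integral over $\Pi$.
The powers of $k$ combine to $k^{2\dim Y+\dim T}=k^{\dim G}$.

By Brion's vertex formula, the sum and the integral are finite sums over the vertices of $\Pi$, with denominators given by its edges.
Distinct vertices have distinct images in $\Lambda$.
So the only edges with zero component in $\Lambda_\R$ are parallel to the coordinate axes of $\R^n$, and their poles are cancelled by $\prod(1-e^{-D_i})$ and $\prod D_i$, respectively.
Hence, for general $t$, both expressions are regular where the divisor variables vanish, and we may pass to the limit term by term.
\end{proof}

\begin{remark}
Affine orbit closures are covered as well.
Indeed, $\Orb(v)$ is the intersection of $V$ with $\Orb([v:1])\subset\P(V\oplus\k)$.
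\end{remark}

\section{Orbit specialisation}\label{sec:spec}

Theorem~\ref{thm:spec} is the combination of the following three propositions.
Let $(S,0)$ be the base curve of the family $m$, with local parameter $t$.
The components of $\Sigma$ are $G$-invariant and have dimension $\dim G$.

\begin{proposition}
Let $y\in\P V$ have finite stabiliser.
The coefficient of $\Orb(y)$ in $\Sigma$ is $|\Stab(y)|$ times the number of cosets $x$ with $m_x\in Gy$.
\end{proposition}
\begin{proof}
Choose a linear space $L$ of codimension $\dim G$ that meets $Gy$ transversely at $y$.
No component of $\Sigma$ other than $\Orb(y)$ can contain $y$.
So the coefficient is the intersection number of $L$ and $\Sigma$ at $y$.
By conservation of number, it counts the $\mathbb K$-points of $L\cdot\WOrb(m)$ that specialise to $y$.

At such a point, the map from $\operatorname{Lie}G$ to the normal space of $L$ is an isomorphism, because this holds at $y$.
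So the point lies in the orbit of $m$, and the intersection is transverse there.
The coefficient is therefore the number of $g\in G(\mathbb K)$ such that $gm$ lies in $L$ and specialises to $y$.
Every such $g$ lies in a coset $x$ with $m_x\in Gy$.
By Hensel's lemma, each of these cosets contains exactly $|\Stab(y)|$ such elements.
\end{proof}

\begin{proposition}
Let $Z$ be a component of $\Sigma$ that is not an orbit closure.
Then the stabiliser of a general point of $Z$ has positive dimension and contains no non-trivial torus.
\end{proposition}
\begin{proof}
The first assertion holds because $\dim Z=\dim G$.
Let $\mathcal X$ be the normalisation of the closure of $\{(g\,m(s),s)\}$ in $\P V\times S$.
Let $Z'\subset\mathcal X$ be a component of the fibre over $0$ that dominates $Z$.
Normalisation is finite, so it preserves the identity components of stabilisers.
The points of $\mathcal X$ with infinite stabiliser form a proper closed subset that contains the divisor $Z'$.
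Near a general point $z\in Z'$, this subset equals $Z'$, and both $\mathcal X$ and $Z'$ are smooth.

Suppose that a non-trivial torus fixes $z$.
A power of the conormal line of $Z'$ at $z$ is spanned by the invariant function $t$.
So the torus acts trivially on the normal line.
Its fixed locus is then smooth at $z$, with tangent space not contained in that of $Z'$.
This gives points with infinite stabiliser near $z$ and outside $Z'$, a contradiction.
\end{proof}

\begin{proposition}
For $\PGL(3)$ acting on plane curves of degree $d\le5$, every component of $\Sigma$ is an orbit closure.
This fails for $d=6$.
\end{proposition}
\begin{proof}
Let $F$ be fixed by the additive group generated by a non-zero nilpotent matrix, and by no non-trivial torus.
If the matrix had rank one, $F$ would be a form in two variables, and a torus would fix it.
So the matrix has rank two, and in suitable coordinates its invariants are generated by $x$ and $Q=xz-y^2$.
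Hence
\[F=x^e\prod_i(Q+\lambda_ix^2).\]
At least two of the $\lambda_i$ are distinct, since otherwise a torus fixes the curve.
Changes of coordinates realise all affine transformations of the $\lambda_i$.
For $d\le5$, such curves therefore form finitely many orbits, each of dimension less than $8$.
They cannot be dense in a component of $\Sigma$.

For $d=6$, take the family $Q^3+t^2QF_4+t^3F_6$, with general forms $F_4$ and $F_6$ of degrees $4$ and $6$.
Let $q$ be a point of the conic $Q=0$.
Move it to $(1:0:0)$ by a transformation that preserves $Q$, substitute $(x,t^{1/2}y,tz)$, and divide by $t^3$.
The reduction is
\[Q^3+F_4(q)\,x^4Q+F_6(q)\,x^6.\]
For general $q$, this is a union of three distinct conics of the pencil $\br{Q,x^2}$, and its orbit has dimension $7$.
A projective equivalence between two such curves acts affinely on the $\lambda_i$, so it preserves $F_4(q)^3/F_6(q)^2$.
This ratio is not constant in $q$.
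The orbits therefore sweep out an $8$-dimensional subvariety of the support of $\Sigma$, which is a component with no dense orbit.
\end{proof}

\end{document}
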